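# Proof equivalence in MALL is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether two cut-free proofs of multiplicative-additive linear logic (MALL) are equal up to rule commutations is EXPSPACE-complete. The same holds for the word problem for free ∗-autonomous categories with finite products. The lower bound uses only 1, ⊥, ⊗, ⅋ and &. The best previous lower bound was PSPACE-hardness, inherited from the multiplicative fragment. Our proof applies Hughes's description of multiplicative proofs, as leaf functions modulo rewiring, to all additive slices of a proof at once.

## 1. Introduction

*Proof equivalence* is the problem of deciding whether two given cut-free proofs are related by rule commutations. Without exponentials, the following was known.

| Logic | Proof equivalence |
|---|---|
| Additive, with units | polynomial time [CS09, Hei11] |
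| Intuitionistic multiplicative, with unit | efficient canonical nets [AHH26] |
| MALL without units | Logspace-complete [Bag17], using [HvG05] |
| Multiplicative, with units | decidable [BCST96, Hug12]; PSPACE-complete [HH16] |
| MALL with units | decidable [CP05, DL25]; PSPACE-hard [HH16] |

Cockett and Pastro left the complexity of the last case open. They expected it to be "dominated by the complexity of determining equality in the multiplicative fragment" [CP05, Introduction]. We show that it is strictly harder.

**Theorem 1.** *Proof equivalence in MALL is EXPSPACE-complete under polynomial-time many-one reductions. It is EXPSPACE-hard already for sequents built from 1, ⊥, ⊗, ⅋ and &, with no & nested inside another.*

**Corollary 2.**

(a) *Equality of MALL proofs with cut, that is, the word problem for the free ∗-autonomous category with finite products on a set of objects, is EXPSPACE-complete.*

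(b) *No map from cut-free proofs to strings that is computable in polynomial work space identifies exactly the equivalent proofs, even if its output may be exponentially long.*

(c) *For some ε > 0 and infinitely many N, there are equivalent cut-free proofs of size at most N that cannot be connected by fewer than 2^(2^(N^ε)) commutations.*

Part (b) needs no complexity assumption. It excludes polynomial-time canonical proof nets for MALL with units. It also excludes exponentially large canonical nets that can be listed slice by slice in polynomial space, as the unit-free nets of [HvG05] can.

**Method and credit.** The upper bound is routine, and the new result is the lower bound. Hughes [Hug12], building on [Tri94, BCST96], presents a multiplicative proof as a function from negative leaves to positive leaves, modulo changing one value at a time. A small MALL proof can have 2ⁿ multiplicative slices [Gir87, HvG05]. We give each slice its own leaf function and use these functions as 2ⁿ private memories. One tensor forces some of their values to agree, which provides a shared memory. Rule commutations then simulate an exponential-space machine.

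Our multiplicative gadgets adapt ideas of Heijltjes and Houston [HH16]: encoding labels by the sizes of blocks of units, repeating these blocks many times, and keeping track of parity. We prove every property of the gadgets that we use.

## 2. Preliminaries

### Proofs

We use the standard one-sided sequent calculus, with atomic axioms and named occurrences. Input proofs are written out as trees of sequents. Until Section 8 all proofs are cut-free. We write ∼ for the congruence generated by the rule commutations, which are listed in full in [DL25].

The lower bound involves only these rules:

- **(1)** ⊢ 1.
- **(⊥)** From ⊢ Δ infer ⊢ Δ, ⊥.
- **(⅋)** From ⊢ Δ, A, B infer ⊢ Δ, A ⅋ B.
- **(⊗)** From ⊢ Δ, A and ⊢ Δ′, B infer ⊢ Δ, Δ′, A ⊗ B.
- **(&)** From ⊢ Δ, A and ⊢ Δ, B infer ⊢ Δ, A & B.

By the subformula property, no other rule occurs in a proof of a sequent of this fragment. Let ρ and ρ′ each be a ⊥-rule, a ⅋-rule, or a ⊗-rule with a fixed proof of one premise. The commutations of the fragment are the following, where the two rules act on disjoint occurrences:

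- ρ(ρ′(π)) ∼ ρ′(ρ(π));
- ρ(&(π₀, π₁)) ∼ &(ρ(π₀), ρ(π₁));
- &(&′(π₀₀, π₀₁), &′(π₁₀, π₁₁)) ∼ &′(&(π₀₀, π₁₀), &(π₀₁, π₁₁)).

**The upper bound in Theorem 1.** In full MALL, each premise of a rule is smaller than its conclusion. A proof of a sequent of size N therefore has height at most N and size 2^O(N). Whether two proofs differ by one commutation can be checked in time polynomial in their sizes. We can thus guess a sequence of commutations, storing two proofs at a time, in exponential space. Savitch's theorem gives membership in EXPSPACE. ∎

### Linkings

A *multiplicative* sequent is one built from 1, ⊥, ⊗ and ⅋. We regard it as a forest. Let f be a function from its ⊥-leaves to its 1-leaves, and call the edge from e to f(e) a *jump*.

A *switching* is the undirected graph obtained by adding all jumps to the forest and deleting one argument edge of each ⅋. We call f a *linking* if every switching is a tree. A *rewiring* changes one value of a linking so that the result is again a linking. We write ≈ for the equivalence relation generated by rewiring.

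The *scope* of a ⊥-leaf in a proof is the set of 1-leaves in the premise of the rule introducing it. It is never empty. A proof *displays* f if f(e) lies in the scope of e for every ⊥-leaf e.

**Theorem A** ([DR89, BCST96, Hug12]; see [HH16, §2]). *For proofs of a multiplicative sequent:*

1. *Every function displayed by a proof is a linking.*
2. *If π displays f, π′ displays f′, and f ≈ f′, then π ∼ π′.*

We also use two immediate consequences of the definitions.

**Rules act on linkings.** A ⅋-rule keeps the function, a ⊗-rule takes the union of two functions, and a ⊥-rule adds a jump to any 1-leaf of its premise. These operations send linkings to linkings, so they preserve ≈ in each argument. Up to ≈, the target chosen in a ⊥-rule is irrelevant.

**Sliding.** Suppose the target of a jump is joined to another 1-leaf by a path that avoids this jump and lies in every switching. Then redirecting the jump to that leaf is a rewiring.

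## 3. An EXPSPACE-hard reconfiguration problem

Let φ(u, x, y) be a CNF formula in which no clause contains complementary literals. Its variables are divided into *address* variables u = (u₁, …, uₙ), *shared* variables x, and *private* variables y.

A *state* consists of one assignment ξ to x and, for each address v ∈ {0,1}ⁿ, an assignment η_v to y. Its bit positions are called *cells*. Thus a cell is a shared variable, or a private variable together with an address.

A state is a *solution* if φ(v, ξ, η_v) holds for every v. It is *uniform* if η_v does not depend on v. Two solutions are *adjacent* if they differ in one cell. Without addresses, this is the solution graph studied in [GKMP09].

**Proposition 3.** *Given φ and two uniform solutions, it is EXPSPACE-hard to decide whether they are connected by a path of solutions.*

*Proof.* Fix a language in EXPSPACE. From an input word we can construct, in polynomial time, a number n in unary and a deterministic machine with 2ⁿ binary tape positions. Started on the zero tape, the machine reaches a designated halting configuration with zero tape exactly when the word is in the language. It writes the input using its finite control, runs the decision procedure, and erases the tape if it accepts.

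Write a configuration as (κ, μ), where κ encodes the control state and head position, and μ = (μ_v) is the tape. By determinism, the property of eventually reaching the designated configuration is invariant along transitions in both directions. So the word is accepted exactly when the initial and designated configurations are connected in the *undirected* transition graph (cf. [LP82]).

A *move* is a tuple t = (κ₀, κ₁, h, a₀, a₁) of one of two kinds:

- h is the head position in κ₀, and on reading a₀ the machine writes a₁ and passes from κ₀ to κ₁;
- κ₀ = κ₁ and a₀ = a₁. Such a move is *idle*.

Using variables w for the gates of a circuit, construct a polynomial-size CNF V(t, w) such that t is a move exactly when V(t, w) holds for some w.

The shared variables are the bits of t, a twin of each bit of t, the bits of w, and p₁, …, p₄. The private variables are a tape bit μ, its twin μ′, and d₁, …, dₙ. We impose p₄ ⇒ p₃, p₃ ⇒ p₂ and p₂ ⇒ p₁, and call the number of true pᵢ the *phase*. To *freeze* a bit is to require it to equal its twin. The remaining constraints depend on the phase.

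| Phase | Shared constraints | Constraints at address u |
|---|---|---|
| 0 | κ₀ frozen | μ frozen |
| 1 | t frozen, V(t,w) | μ frozen, Read(a₀) |
| 2 | t frozen, V(t,w) | μ ≠ μ′ ⇒ uᵢ = hᵢ, for each i |
| 3 | t frozen, V(t,w) | μ frozen, Read(a₁) |
| 4 | κ₁ frozen | μ frozen |

Here Read(a) consists of the conditions dᵢ ⇒ uᵢ ≠ hᵢ for each i, together with d₁ ∨ … ∨ dₙ ∨ (μ = a). It forces μ_h = a. Conversely, if μ_h = a, it holds at every address v once we make dᵢ true exactly when vᵢ ≠ hᵢ.

Each phase is specified by at most two literals, so the constraints form a polynomial-size CNF φ. We discard tautological clauses.

Decode a solution as the configuration

- (κ₀, μ) in phases 0 and 1;
- (κ₀, μ[h := a₀]) in phase 2;
- (κ₁, μ) in phases 3 and 4.

A frozen bit cannot be flipped, and in phase 2 every tape bit except μ_h is frozen. Hence a flip within a phase preserves the decoded configuration. So do the phase changes 0↔1, 1↔2 and 3↔4. The change 2↔3 performs the move t, forwards or backwards. A path of solutions therefore gives an undirected path of configurations that is no longer.

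Conversely, two phase-0 solutions with the same decoding are connected, because they differ only in bits that are unconstrained in phase 0. The same holds in phase 4.

Take a phase-0 solution for (κ₀, μ) and a move t from κ₀ with μ_h = a₀. Set t, its twins, w and the dᵢ appropriately. Advance to phase 2, set μ_h and μ′_h to a₁, and advance to phase 4. This path of solutions ends at one that decodes to (κ₁, μ[h := a₁]). Idle moves thus connect the phase-0 and phase-4 solutions of each configuration, and the other moves simulate all transitions.

Finally, the initial and designated configurations have zero tapes, so both are represented by uniform phase-0 solutions. ∎

## 4. Two rewiring lemmas

Iterated connectives associate to the left. A *handle* is an occurrence of H = ⊥ ⊗ ⊥. We call its leaves β and γ.

Given linkings f and g on disjoint sequents, their *join* f ⋈ g adds a handle, with β jumping to a 1-leaf of f and γ to a 1-leaf of g. We say that the handle goes *from* f *to* g. A join consists of two ⊥-rules and a ⊗-rule. It therefore preserves ≈, and its class does not depend on the two targets.

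Call a 1-leaf *free* if it is a whole formula of the sequent.

**Lemma 4.** *Let f be a linking on a sequent that has a handle β ⊗ γ among its formulas, and suppose f(γ) is free. For a permutation σ of the free leaves, let σ·f be σ∘f, with the targets of β and γ exchanged if σ is odd. Then σ·f ≈ f.*

*Proof.* The operation σ·f is a group action on linkings and preserves ≈. So it suffices to treat the transpositions (o p), where o = f(γ) and p is any other free leaf.

By acyclicity, f(β) ≠ o. Slide every jump into o, except that of γ, across the handle to f(β). The handle and o are now attached to the rest of each switching only by the jump of β. We may therefore redirect β to p. Call the resulting linking g.

Now slide every jump into p, except that of β, across the handle to o. The result is (o p)·g. Hence f ≈ g ≈ (o p)·g ≈ (o p)·f. ∎

Let N_a be the tensor of a copies of ⊥, and let P_a be the par of a copies of 1. For odd a, b ≥ 3, put

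 Y = N_a ⅋ N_b,  T = P_a ⊗ P_b.

An occurrence of Y is a *port*. A *pad* is a list Z = (o, q₂, …, q_a, q′₂, …, q′_b) of a + b − 1 formulas 1. A *plug* for Y is an occurrence of T or a pad. Each plug gives a linking:

- [Y, T] sends the leaves of Y, in order, to those of T.
- [Y, Z] sends N_a to o, q₂, …, q_a and sends N_b to o, q′₂, …, q′_b.

Both are displayed by proofs. The first is displayed by the expanded identity. For the second, tensor a proofs of ⊢ ⊥, 1. Introduce the first leaf of N_b by a ⊥-rule with target o, tensor with b − 1 further proofs of ⊢ ⊥, 1, and apply ⅋.

**Lemma 5.** *If Y and Y′ are ports of the same shape, then*

 [Y, T] ⋈ [Y′, Z] ≈ [Y′, T] ⋈ [Y, Z].

*The same holds with the handle reversed on both sides.*

*Proof.* Write Y′ = N′_a ⅋ N′_b. It suffices to work before the two ⅋-rules that form Y and Y′. Let p₁, …, p_a be the leaves of P_a, and let β and γ jump to p₁ and o. Consider the restriction of the left-hand linking to

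 ⊢ N_a, N′_a, β ⊗ γ, p₁, …, p_a, o, q₂, …, q_a.

This restriction is itself a join, hence a linking. Apply Lemma 4 with the odd permutation (p₁ o)(p₂ q₂)⋯(p_a q_a). This exchanges the targets of N_a and N′_a and leaves the targets of β and γ unchanged.

The whole linking is obtained from this restriction by rules. We form P_a, tensor with the identity linking on ⊢ N_b, P_b, and build N′_b as in the construction of [Y′, Z]. So the exchange is an equivalence of the whole linking.

The result is again a join of a linking containing T and one containing Z. Redirect β to the first leaf of P_b, and repeat the argument with a and b interchanged. This exchanges the targets of N_b and N′_b, as required.

The last assertion follows by interchanging the names β and γ. ∎

## 5. The reduction

Fix φ as in Section 3. There will be three *rooms* L, R and O, containing *locks*. Each lock is a set of literals.

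- L has one lock for each clause of φ, consisting of the literals of that clause.
- R has the lock {y, ¬y} for each private variable y.
- O has the lock {x, ¬x} for each shared variable x.

Number the locks c = 1, …, r. Let λ be the number of literals, which is twice the number of variables. Put

 k = 2(r + λ),  M = 4k,  m = 4r + 4.

Let Y_c and T_c be the formulas of Section 4 for a = 2c + 1 and b = m − a. Each has m leaves. Since a < b, different locks have different unordered pairs {a, b}.

For a literal ℓ, let the *body* B_ℓ be the tensor of one factor 1 and, for each lock c containing ℓ, M ports Y_c. Give each port its own pad. Define the *key* K_ℓ, the lock formula Λ_c, and the formula of each room Q by

 K_ℓ = H ⅋ B_ℓ ⅋ (the par of all pad leaves of ℓ),

 Λ_c = H ⅋ N_{M(m−1)} ⅋ (the par of M copies of T_c),

 Q = 1 ⅋ (the par of the Λ_c with c in Q).

Empty pars are omitted. We call N_{M(m−1)} the *dump* of c, and the first 1 of Q its *base*. Finally, put

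 Aᵢ = K_{¬uᵢ} & K_{uᵢ},

 G = A₁ ⅋ … ⅋ Aₙ ⅋ (the par of the K_ℓ with ℓ private) ⅋ (L ⊗ R ⊗ 1 ⊗ … ⊗ 1),

with n trailing factors 1. The sequent of the reduction is

 **Γ = ⊢ G ⊗ O, (K_ℓ for each shared literal ℓ).**

It has polynomial size, and no & is nested in another.

### Idle keys

Tensoring the axiom ⊢ 1 with the proofs of [Y, Z], one for each port of B_ℓ and its own pad, proves the sequent consisting of B_ℓ and all its pad leaves. Given any proof π of ⊢ Δ, join π to this proof using the handle of K_ℓ, and apply ⅋-rules. This gives a proof W_ℓ(π) of ⊢ Δ, K_ℓ.

The operation W_ℓ consists of a ⊥-rule, a ⊗-rule with a fixed side proof, and ⅋-rules. None of them acts on Δ. Commuting them one at a time gives

 W_ℓ(ρ(π)) ∼ ρ(W_ℓ(π)),  W_ℓ(&(π₀, π₁)) ∼ &(W_ℓ(π₀), W_ℓ(π₁)).  (W)

In particular, W_ℓ can pass from one premise of a tensor to the other. It can pass below an &-rule when it is present in both premises.

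### Opening a room

A set E of literals *opens* a room Q if it meets every lock of Q. In that case, choose χ(c) ∈ c ∩ E for each lock c of Q. We construct a proof ω(Q, E, χ) of ⊢ Q, (K_ℓ for ℓ ∈ E), together with a *standard linking* that it displays.

1. For each ℓ ∈ E, form a component C_ℓ by tensoring ⊢ 1 with one linking [Y, plug] for each port of B_ℓ. If c is in Q and χ(c) = ℓ, the j-th port for c uses the j-th copy of T_c. Every other port uses its own pad.
2. For each lock c of Q, the M pads of χ(c) for c remain unused. Form a component that sends the dump of c, in order, onto their M(m − 1) leaves.
3. Starting from the axiom for the base of Q, join on each component using the handle of its key or lock. Send β to the base. Send γ to the factor 1 of the body or, for a dump, to its first pad leaf.
4. Apply ⅋-rules to form Q and the keys.

**Lemma 6.** *Up to ∼, the proof ω(Q, E, χ) does not depend on χ, so we write it as ω(Q, E). If E opens Q and ℓ ∉ E, then*

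 ω(Q, E ∪ {ℓ}) ∼ W_ℓ(ω(Q, E)).

*Proof.* For the first claim, it suffices to change one value χ(c) from ℓ to ℓ′. By Theorem A we may argue with the standard linkings, and we may omit step 4.

Let H′ be the handle of K_{ℓ′}. The linking does not depend on the order of the joins in step 3, so we may regard C_{ℓ′} as joined last. Redirect the β-leaf of H′ into C_ℓ. The linking is now obtained from C_ℓ ⋈ C_{ℓ′} by further joins, and we rewire inside C_ℓ ⋈ C_{ℓ′}.

For j = 1, …, M in turn, let Y and Y′ be the j-th ports for c in B_ℓ and B_{ℓ′}. Their plugs are a copy T of T_c and a pad Z. Redirect the two ends of H′, each within its own component, into these plugs. The join of the two components is then obtained by ⊗-rules from a join of [Y, T] and [Y′, Z]. Lemma 5 exchanges the plugs.

Each exchange produces a join of the two modified components. The ends of H′ stay with the plugs, so the direction of H′ between the two bodies is reversed. Since M is even, the original direction is restored after all M exchanges. We can then return both ends of H′ to their standard targets.

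Now ℓ′ uses the copies of T_c, ℓ uses the pads of ℓ′ for c, and the dump uses the pads of ℓ for c. It remains to exchange these two lists of M(m − 1) free leaves. This permutation is even, so Lemma 4 performs it, using the handle of Λ_c. The result is the standard linking for the new χ.

For the second claim, use the same χ on both sides. The two proofs then display the same linking. ∎

## 6. Connected solutions give equivalent proofs

For a solution S = (ξ, (η_v)), define a proof Π(S) of Γ from the root upwards.

The last rule introduces G ⊗ O. Its right premise is proved by ω(O, F), where F is the set of shared literals false under ξ. In the left premise, decompose the outer pars of G, and then apply the &-rules for A₁, …, Aₙ. Finish the branch with address v by

 ω(L, E_v) ⊗ ω(R, F_v) ⊗ 1 ⊗ … ⊗ 1.

Here E_v is the set of all literals true under (v, ξ, η_v), and F_v is the set of private literals false under η_v. The set E_v opens L because S is a solution.

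**Lemma 7.** *If S and S′ are adjacent solutions, then Π(S) ∼ Π(S′).*

*Proof.* Suppose a shared literal ℓ is true in S and false in S′. Both states are solutions, and no clause contains both ℓ and ¬ℓ. Hence E_v ∖ {ℓ} opens L for every v.

By Lemma 6, replace ω(L, E_v) with W_ℓ(ω(L, E_v ∖ {ℓ})) in every branch. By (W), move W_ℓ down through all the &-rules to the root, and then up into the right premise of the last rule. Let F′ be the set of shared literals false in S′. Lemma 6 gives

 W_ℓ(ω(O, F)) ∼ ω(O, F ∪ {ℓ}) ∼ W_{¬ℓ}(ω(O, F′)).

Move W_{¬ℓ} back along the same route into every copy of L, and absorb it by Lemma 6. This gives Π(S′).

For a private cell at address v, use the same argument within the branch v, with R in place of O. ∎

The proof Π(S) is exponentially large, but for uniform S it can be compressed.

**Lemma 8.** *From a uniform solution S one can construct in polynomial time a cut-free proof π(S) with π(S) ∼ Π(S).*

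*Proof.* Let E be the set of true shared and private literals, and let F₀ be the set of false private literals. For each clause, some address falsifies all its address literals. By uniformity, the clause therefore meets E. So E opens L.

Let αᵢ = &(W_{¬uᵢ}(1), W_{uᵢ}(1)), a proof of ⊢ 1, Aᵢ. Define π(S) like Π(S), but replace the whole tree of &-rules and its branches by

 ω(L, E) ⊗ ω(R, F₀) ⊗ α₁ ⊗ … ⊗ αₙ.

This proof can be constructed in polynomial time.

Commute the &-rules for A₁, …, Aₙ below these tensors, one after another. In each resulting branch, use (W) to move the n address keys into the first factor, and absorb them by Lemma 6. The result is Π(S). ∎

## 7. Equivalent proofs give connected solutions

We must now control every proof of Γ, including those far from the standard form.

### Families of linkings

For an address v, let Γ_v be the multiplicative sequent obtained by replacing each Aᵢ with the key of its literal that is true at v. Any proof π of Γ has a *slice* π_v proving Γ_v: at each &-rule, keep the premise selected by v and erase the rule.

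A *family* f consists of a linking f_v on each Γ_v, subject to one condition:

> **Sharing.** If f_v(e) is a leaf of O for some v, then e occurs in every Γ_{v′}, and f_{v′}(e) = f_v(e).

A proof π *displays* f if each π_v displays f_v. Two families are *adjacent* if they differ only in their values at one ⊥-leaf e of Γ. The value at e may change in any number of slices.

**Lemma 9.**

(a) *Every proof of Γ displays a family.*

(b) *Two families displayed by the same proof are joined by at most |Γ| adjacency steps.*

(c) *Two proofs of Γ that differ by one commutation display a common family.*

*Proof.* (a) Every &-rule lies in the left subproof of the rule introducing G ⊗ O, and that subproof contains no leaf of O. Suppose the scope of e in some slice meets O. Then the rule introducing e there is not above any &-rule. It therefore belongs to every slice, with the same leaves of O in its scope. Choose one of these as f_v(e) for all v.

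For every other e, choose the targets arbitrarily within their scopes. Each f_v is a linking by Theorem A, and Sharing holds.

(b) Replace the values of one family by those of the other, one leaf e at a time, in all slices simultaneously. Sharing is a separate condition on each e, so it is preserved. Each intermediate function is displayed by a slice, so it is a linking.

(c) A commutation involving & leaves every slice unchanged. Among the others, only the commutation of ⊥ with ⊗ changes a scope, and moving the ⊥-rule downwards enlarges that scope. So, slice by slice, the scopes of one of the two proofs are all contained in those of the other. Apply (a) to the former. ∎

### Every lock needs a key

Fix a linking g on Γ_v. By a *copy* we mean one of the M occurrences of T_c in some Λ_c. A port *holds* a copy if g maps the leaves of the port onto the leaves of the copy. A port holds at most one copy. A key holds a copy if one of its ports does.

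**Lemma 10.**

(a) *In every lock, at least two copies are held.*

(b) *If K_ℓ holds a copy of T_c, then ℓ ∈ c.*

(c) *No key holds copies in two different rooms.*

*Proof.* Call the handles, bodies and dumps *blocks*. There are at most k blocks, and every ⊥-leaf lies in exactly one. The only ⅋-vertices inside blocks are the roots of ports.

Call two distinct leaves *tied* if their least common ancestor is a ⊗. We have the following obstruction:

> (∗) Two tied ⊥-leaves of one block cannot jump to two tied leaves that belong to copies.

Indeed, the tree path between the ⊥-leaves stays in the block, and the tree path between their targets avoids it. Neither path uses both argument edges of a ⅋. So some switching contains both paths, and with the two jumps they form a cycle.

(b) Suppose a port holds a copy of T_c. Both have m leaves, so g is a bijection between their leaves. By (∗), each half of the port maps into one half of the copy. Their unordered pairs of sizes therefore agree. Hence the port is a Y_c, and such ports occur only in keys K_ℓ with ℓ ∈ c.

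(c) The two copies would be held by different ports of one body. Leaves of different ports of a body are tied, and so are leaves of different rooms. This contradicts (∗).

(a) Every leaf of a copy receives a jump. Otherwise, switching its parent ⅋ away from it would isolate it. Call a copy *pure* if all jumps into it come from one block, and *mixed* otherwise.

Consider a pure copy. Take any e jumping into its first half and any e′ jumping into its second half. By (∗), e and e′ are not tied, so they lie in the same port. Since this holds for every such pair, all jumps into the copy come from one port. That port has m leaves and covers all m leaves of the copy. Thus every pure copy is held.

It remains to bound the number of mixed copies. For each mixed copy, choose one jump into each half so that their sources lie in different blocks. This is possible because both halves receive jumps and at least two blocks are involved.

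Switch the roots of all ports independently and uniformly at random. Call a ⊥-leaf *live* if it remains connected, within its block, to the root of that block. The two sources chosen for a mixed copy are both live with probability at least 1/4. Fix a choice for which this happens for at least a quarter of the mixed copies. In each of these copies, switch the pars so that the two chosen targets are connected through its tensor. Complete the switching arbitrarily.

Contract the part of each block that is connected, within the block, to its root. The selected copies give internally disjoint paths between the resulting vertices, of which there are at most k. Since the switching is acyclic, there are at most k − 1 such paths.

So there are at most 4(k − 1) = M − 4 mixed copies in total. Each lock has M copies, hence at least four pure ones. ∎

### Reading off solutions

Let f be a family. We assign a set of *allowed* truth values to each cell.

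For a private variable at address v, a value is allowed if it falsifies a literal whose key, in f_v, holds a copy in that variable's lock in R. For a shared variable, use the same definition with its lock in O. By Sharing, the result does not depend on v.

By Lemma 10(a) and (b), each cell has an allowed value. Let Box(f) be the set of states in which every cell has an allowed value. It is a nonempty subcube of the cube of states.

**Lemma 11.** *Every state in Box(f) is a solution. If f and f′ are adjacent, then Box(f) and Box(f′) intersect.*

*Proof.* Fix an address v and a clause c. By Lemma 10, some key K_ℓ with ℓ ∈ c holds a copy of T_c in f_v. If ℓ is an address literal, it is true at v because its key occurs in Γ_v.

Otherwise, K_ℓ holds a copy in L, so by Lemma 10(c) it holds none in R or O. The value falsifying ℓ is then not allowed in the corresponding cell. In both cases, c is satisfied at v throughout Box(f).

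Now let f and f′ differ only at e, and fix a cell. In the relevant slice of f, two different ports hold copies in the lock of its variable. At least one of them does not contain e, and that port holds the same copy in f′. So the cell has a value allowed by both families. This holds for every cell, so the boxes intersect. ∎

**Proposition 12.** *Let S and S′ be uniform solutions, and let D be the number of cells. If π(S) and π(S′) are connected by d commutations, then S and S′ are connected by a path of solutions of length at most ((d + 1)|Γ| + 1)·D.*

*Proof.* In each slice of π(S), take the standard linkings of the three rooms, together with any linkings displayed by the slices of the αᵢ. This is a family, because the subproof for O is common to all slices. In it, the key of the false literal holds the copies in each variable's lock. So its box contains S. Likewise, π(S′) displays a family whose box contains S′.

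By Lemma 9, these two families are joined by at most (d + 1)|Γ| adjacency steps. By Lemma 11, the corresponding boxes consist of solutions, and consecutive boxes intersect. Each box is a subcube, so it is connected with diameter at most D. ∎

**Proof of Theorem 1.** Map (φ, S, S′) to (π(S), π(S′)). This takes polynomial time by Lemma 8. If S and S′ are connected, the proofs are equivalent by Lemmas 7 and 8. The converse is Proposition 12. Proposition 3 now gives EXPSPACE-hardness, and the upper bound was proved in Section 2. ∎

## 8. Proof of Corollary 2

(a) MALL proofs modulo cut elimination, axiom expansion and commutations are the standard presentation of the free ∗-autonomous category with finite products. We use the theorem of Cockett and Pastro [CP05, Theorem 5.1], whose proof is corrected in [DL25]: proofs normalise to cut-free proofs with atomic axioms, and two proofs are equal in this theory exactly when their normal forms are related by ∼. Hardness then follows from Theorem 1.

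For membership, first expand the axioms, which takes polynomial time. Let J be the number of non-cut rules in the result. Consider the subtrees obtained by keeping one premise of each &-rule. No cut-elimination step increases the maximum number of non-cut rules in such a subtree. In particular, the only step that duplicates a subproof puts the two copies in different premises of an &-rule.

Each such subtree also has fewer cuts than leaves. So every proof arising during cut elimination has height at most 2J. Its formulas are subformulas of formulas in the input, and its sequents have polynomial length. Normal forms can thus be computed in exponential space. The algorithm of Section 2 then compares them in space exponential in the size of their conclusion.

(b) Given such a map, run it on two proofs and compare the outputs symbol by symbol. This decides proof equivalence in polynomial space. By Theorem 1, EXPSPACE would then equal PSPACE, contradicting the space hierarchy theorem.

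(c) In Proposition 3, use a machine of size polynomial in n that runs a binary counter on 2^Ω(n) bits and then erases its tape. It reaches the designated configuration after 2^(2^Ω(n)) steps. The remaining running time changes by one along each edge of the undirected transition graph, so every path between the two uniform solutions is at least this long.

The two proofs are equivalent and have size polynomial in n, while D = 2^O(n). Proposition 12 therefore gives d ≥ 2^(2^Ω(n)). ∎
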